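# Connectivity of Real Fewnomial Varieties and a Rule of Signs for $m$-nomial Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Lefschetz-type theorem for the positive zero sets of sparse real polynomial systems. To $r$ linearly independent equations we attach an index $\iota$, determined by the exponents and the sign patterns of the coefficients. If the system has a positive solution when its monomials are treated as independent unknowns, then its positive zero set is $(\iota-r-1)$-connected. The result is sharp, allows real exponents, and needs no smoothness hypothesis. For most supports of $m\ge n$ monomials in $n$ variables, $\iota$ is at least of order $n^2/(m\log(2m/n))$, for all coefficients at once. So, for a few equations in nearly $n^2$ monomials, a component bound exponential in $m^2$ drops to $1$. We also prove an optimal rule of signs for hypersurfaces whose exponents lie on an ellipsoid, and we characterize the supports that admit compact components.

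## 1. Introduction

Descartes' Rule of Signs bounds the number of positive roots of a polynomial with $m$ terms by $m-1$. Khovanski [Kho91] showed that degree-independent bounds persist in several variables, both for numbers of roots and for Betti numbers. His bounds are exponential in $m^2$. Li, Rojas, and Wang [LRW03] found the exact maximum, $5$, for the roots of two bivariate trinomials. They also showed that an $n$-variate $m$-nomial hypersurface has at most $n(n+1)^m2^{n-1}2^{m(m-1)/2}$ connected components in the positive orthant. Exact answers have since been found mainly for very few monomials or for special sign patterns.

Over $\mathbb C$ the situation is different: by Lefschetz's theorem, a projective variety cut out by few equations is highly connected. Over $\mathbb R$, a single equation can already define many ovals. We show that a Lefschetz theorem nevertheless holds in the positive orthant, in a range governed by the signatures of certain quadratic forms built from the exponents. For typical supports in many variables this range is large, and no choice of coefficients can shrink it.

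### 1.1 Main Results

**Notation.** Let $A=\{a_1,\dots,a_m\}\subset\mathbb R^n$ and let $F=(f_1,\dots,f_k)$, where $f_i=\sum_j c_{ij}x^{a_j}$. Write $C=[c_{ij}]$, let $R\subseteq\mathbb R^m$ be its row space, and assume $r:=\dim R\ge1$. Let $Z_+(F)$ be the zero set of $F$ in the open positive orthant $\mathbb R^n_+$. The **linear relaxation** of $F$ is the convex cone
$$\Lambda:=\{p\in\mathbb R^m_+ \mid Cp=0\}.$$
If $\Lambda$ is empty then so is $Z_+(F)$. A space is **$\ell$-connected** if it is non-empty and every map into it from a sphere of dimension at most $\ell$ extends to the ball. Thus $(-1)$-connected means non-empty, $0$-connected means path-connected, and $1$-connected means simply connected. For $\ell<-1$ the term imposes no condition. ⋄

**Definition 1.** A **dependence** of $A$ is a vector $\beta\in\mathbb R^m$ with $\sum\beta_j=0$ and $\sum\beta_ja_j=0$. Its **form** is the symmetric matrix
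$$H_\beta:=\sum_j\beta_j\,a_ja_j^{T}.$$
A vector $\beta$ **conforms** to $F$ if some $c\in R$ satisfies $\beta_jc_j>0$ whenever $\beta_j\ne0$. Let $\iota(F)$ be the least number of positive eigenvalues of $H_\beta$, over all nonzero dependences conforming to $F$. Let $\iota(A)$ be the same minimum over all nonzero dependences. An empty minimum is $\infty$. ⋄

Clearly $\iota(F)\ge\iota(A)$, and $\iota(F)$ depends on the coefficients only through the sign vectors occurring in $R$.

**Theorem 1.** *If $\Lambda\ne\emptyset$ then $Z_+(F)$ is $(\iota(F)-r-1)$-connected. Moreover, for all $q\ge r\ge1$ there is a system of rank $r$ with $\iota(F)=\iota(A)=q$ and $Z_+(F)\cong S^{q-r}\times\mathbb R^q$.*

So $Z_+(F)$ is non-empty when $\iota(F)\ge r$, connected when $\iota(F)\ge r+1$, and simply connected when $\iota(F)\ge r+2$. The zero set may be singular, and nothing is assumed about its behavior at infinity.

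Our second result estimates $\iota$ for typical supports. Call $A$ **Gaussian** if its points are independent standard normal vectors. "With high probability" means with probability tending to $1$ as $n\to\infty$.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for any $m=m(n)\ge n$, a Gaussian support satisfies*
$$\iota(A)\ \ge\ \left\lfloor\frac{c\,n^2}{m\log(2m/n)}\right\rfloor$$
*with high probability.*

**Corollary 1.** *Let $q$ be the integer on the right above. With high probability, a Gaussian support $A$ has the following property. Every subset of $\mathbb R^n_+$ defined by $k\le q$ equations and strict inequalities supported in $A$ is either empty or $(q-k-1)$-connected. It is non-empty exactly when the corresponding linear conditions have a solution in $\mathbb R^m_+$.*

Indeed, an inequality $g>0$ can be replaced by $g-y=0$ for a new positive variable $y$. The new exponent occurs in no dependence, so $\iota(A)$ is unchanged.

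**Example 1.** For $m=100n$, a number of equations proportional to $n$ still leaves connectivity proportional to $n$. For $m\approx n^{3/2}$, any $o(\sqrt n/\log n)$ equations define an empty or simply connected set. The general bound quoted above allows about $2^{n^3/2}$ components here, even for one equation. ⋄

For a single equation, a weaker hypothesis lets us count components.

**Definition 2.** We call $A$ **inscribed** if it lies on the boundary of an ellipsoid. Let $f$ have inscribed support, so that every exponent is a vertex of the Newton polytope. In the edge graph of that polytope, the vertices with positive coefficients induce a subgraph. Let $\sigma_+(f)$ be its number of connected components, and define $\sigma_-(f)$ likewise. ⋄

**Theorem 3.**

**(a)** *If $f$ is an $m$-nomial with inscribed support, then $\{f>0\}$ and $\{f<0\}$ have at most $\sigma_+(f)$ and $\sigma_-(f)$ components in $\mathbb R^n_+$, respectively. For every inscribed support and every choice of signs, each of these two bounds is attained by some $f$.*

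**(b)** *For $f$ as in (a), $Z_+(f)$ has at most $\sigma_+(f)+\sigma_-(f)-1\le m-1$ components.*

**(c)** *Let $n\ge2$ and let $A$ be arbitrary. Then $Z_+(f)$ has a compact component for some $f$ with support $A$ if and only if no convex polynomial of degree exactly $2$ vanishes on $A$.*

The cube $\{0,1\}^n$ is inscribed. So Descartes' bound $m-1$ holds, in any number of variables, for every polynomial whose monomials are squarefree.

**Corollary 2.** *There is an absolute constant $c>0$ for which the following statements hold.*

1. *If $A$ is Gaussian and $m\le cn^2$ then, with high probability, $Z_+(f)$ is empty or connected for every $f$ supported in $A$.*
2. *If $A$ is Gaussian and $m>\binom{n+2}{2}$ then, almost surely, some such $Z_+(f)$ is disconnected.*
3. *The conclusion of (1) also holds for $m\le e^{cn}$ independent uniform points of $\{0,1\}^n$.*

In particular, the range of $m$ in which Theorem 2 gives connectedness is optimal up to the logarithm.

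### 1.2 Important Related Results

Put $d=m-n-1$. Bihan and Sottile [BS07] bounded the number of non-degenerate positive roots of an $n\times n$ system by $\frac{e^2+3}{4}2^{\binom d2}n^d$. Wang and Wang [WW26] recently lowered the leading constant to $3/2$ for $n\ge2$. The Betti number bounds of [BS09] contain the same factor $2^{\binom d2}$. These results cover all supports. Ours cover fewer, but determine the low-dimensional topology exactly.

Two special cases of our statements have close antecedents.

- When no nonzero dependence conforms to $F$, Theorem 1 says that $Z_+(F)$ is contractible. For square systems this is a form of the generalized Birch theorem, and of the sign criteria for a unique positive root in [MFR+16, MHR19]. Theorem 1 describes what survives when those criteria fail.
- Feliu and Telek [FT22] gave separation conditions on the signed support under which $\{f<0\}$ has at most one or two components. Basu and Perrucci [BP23] bounded the number of components of a multi-affine hypersurface of degree $D$ in $\mathbb R^n$ by $2^{D-1}$. Theorem 3 allows arbitrary signs and does not involve the degree.

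Several ideas in the proofs are borrowed. The Morse-theoretic approach to Lefschetz's theorem is due to Andreotti and Frankel [AF59] and Bott [Bot59]. Agrachev [Agr88] showed how Hessian indices control the topology of real level sets. The matrices $H_\beta$ are the Hessians at singular points of fewnomial hypersurfaces, and their signatures appear in [FNR17]. Counting nodal domains by a maximum principle is classical, and was applied to univariate zero counting in [BKL+26].

### 1.3 Organization of the Proofs and Obstructions to Extensions

Section 2 moves the problem into $\Lambda$ and gives the examples showing sharpness. Sections 3, 4, and 5 prove Theorems 1, 2, and 3, respectively.

We do not improve the worst-case number of roots of an $n\times n$ system, which is the central question of [LRW03]. Since $-\beta$ conforms whenever $\beta$ does, a finite $\iota(F)$ is at most $n/2$. So for $n$ independent equations in $n$ variables, Theorem 1 applies only when $\iota(F)=\infty$.

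Nor can Theorem 3 tolerate even one exponent off the ellipsoid. Take any $f=\sum c_je^{a_j\cdot z}$ in logarithmic coordinates, rescaled so that all $|a_j|<1$, and consider
$$\sum_jc_je^{a_j\cdot z}\cosh\!\Big(w\sqrt{1-|a_j|^2}\Big)+M(\cosh w-1).$$
Its exponents lie on the unit sphere, except for one at the center. Suppose that $f$ is negative somewhere in each of several disjoint compact regions and positive on their boundaries. For large $M$, the new function has the same property on the products of these regions with $[-1,1]$.

## 2. The Linear Relaxation, and the Birch and Circuit Cases

Let $\mathcal D\subseteq\mathbb R^m$ be the space of dependences and $\Pi$ the orthogonal projection onto it. Then
$$L:=\mathcal D^\perp=\{(z_0+a_j\cdot z)_j\mid z_0\in\mathbb R,\ z\in\mathbb R^n\}.$$
Logarithms and products of vectors are taken coordinatewise. Put
$$Y:=\{p\in\Lambda\mid \Pi\log p=0\}.$$

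**Proposition 1.** *$Z_+(F)$ is homotopy equivalent to $Y$. Also, for $\beta\in\mathcal D$, the quadratic form $v\mapsto\sum\beta_jv_j^2$ on $L$ has the same number of positive eigenvalues as $H_\beta$.*

**Proof.** The map $(z_0,z)\mapsto(z_0+a_j\cdot z)_j$ is a linear surjection onto $L$, and the preimage of $\log Y$ is $\mathbb R\times\log Z_+(F)$. That preimage is the product of $\log Y$ and a vector space. The second assertion follows from $\sum\beta_j(z_0+a_j\cdot z)^2=z^TH_\beta z$. ∎

**Remark 1.** Suppose $k=r=n$, $\iota(F)=\infty$, and $\Lambda\neq\emptyset$. A degenerate root $x$ would give a nonzero $c\in R$ for which $(c_jx^{a_j})_j$ is a conforming dependence. So $Z_+(F)$ is discrete, and by Theorem 1 it is a single point. ⋄

**Proof of sharpness in Theorem 1.** In the variables $x_1,\dots,x_q,y_1,\dots,y_q$, consider the monomials
$$X_0=1,\qquad X_0'=\frac{x_1\cdots x_q}{y_1\cdots y_q},\qquad X_i=x_i,\qquad X_i'=y_i\qquad(1\le i\le q).$$
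Their only relation is $\prod X_i=\prod X'_i$. The corresponding form is $\sum v_i^2-\sum v_i'^2$ on $\{\sum v_i=\sum v_i'\}$, which has $q$ positive and $q$ negative eigenvalues. Take the $r$ equations
$$X_0=\dots=X_{r-1},\qquad \sum X_i=2\sum X_i'.$$
The dependence conforms to the last equation, so $\iota(F)=\iota(A)=q$.

Rescale $(X,X')$ so that $\sum X_i'=1$. Then $X'$ ranges over an open $q$-simplex and $X$ over an open $(q-r+1)$-simplex, subject to $\prod X_i=\prod X_i'$. The function $\sum\log X_i$ is strictly concave and tends to $-\infty$ at the boundary. Its maximum exceeds every value of $\sum\log X'_i$. So, for each $X'$, every ray from the maximizer contains exactly one solution $X$. Hence $Z_+(F)\cong S^{q-r}\times\mathbb R^q$. ∎

## 3. A Logarithmic Morse Function: Proving Theorem 1

Since $\Lambda$ is convex, every sphere in $Y$ bounds a ball in $\Lambda$. We will push that ball into $Y$ by a gradient flow. Write $\iota=\iota(F)$ and assume $\iota\ge r$. On $\Lambda$, define
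$$u(p):=|\Pi\log p|,\qquad \rho(p):=\sqrt{1+|\log p|^2},\qquad \Psi:=\chi(u)+\varepsilon\rho,$$
where
$$\chi(u):=u+u^{1/2}+u^\gamma,\qquad 0<\gamma\le1.$$
The function $\rho$ has compact sublevel sets, and will keep the flow away from infinity. The first two terms of $\chi$ control the Hessian. The last will deal with the singularities of $Y$.

**Lemma 1.** *There is an $\varepsilon>0$, depending only on $F$, such that for every $\gamma\in(0,1]$ the Hessian of $\Psi$ has at least $\iota-r+1$ negative eigenvalues at each critical point in $\Lambda\setminus Y$. If $\iota=\infty$, there are no such critical points.*

**Proof.** Let $\Sigma$ be the set of vectors conforming to $F$. It is a finite union of closed faces of orthants, so it is closed.

Suppose $\iota<\infty$. For a unit vector $b\in\mathcal D$, the $\iota$-th largest eigenvalue of $\sum b_jv_j^2$ on $L$ is continuous in $b$. By Proposition 1 it is positive when $b\in\Sigma$. By compactness there are $\kappa\in(0,1]$ and $0<\varepsilon\le\kappa/20$ with the following property:

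$(*)$ For every unit vector $b\in\mathcal D$ within distance $\varepsilon$ of $\Sigma$, there is an $\iota$-dimensional subspace $S\subseteq L$ on which $\sum b_jv_j^2\ge\kappa|v|^2$.

If $\iota=\infty$, choose $\varepsilon$ so small that there is no such $b$.

Let $p\in\Lambda\setminus Y$ be a critical point, and write tangent vectors to $\Lambda$ as $pw$. Then $w$ ranges over $N^\perp$, where $N:=\{cp\mid c\in R\}$. Note that $\dim N=r$ and $N\subseteq\Sigma$. Put
$$s:=\chi'(u),\qquad b:=\frac{\Pi\log p}{u},\qquad \nu:=b+\frac{\varepsilon}{s}\,\frac{\log p}{\rho}.$$
We have
$$s\ge1,\qquad s^2u\ge\tfrac14,\qquad |\nu-b|\le\varepsilon/s\le\varepsilon.\tag{1}$$
As a function of $\log p\in\mathbb R^m$, $\Psi$ has gradient $s\nu$. So criticality means $\nu\in N$, and $b$ is within $\varepsilon$ of $\Sigma$. This settles the case $\iota=\infty$. Otherwise, take $S$ from $(*)$.

Along the line $p+\tau pw$, the logarithm is $\log p+\tau w-\tau^2w^2/2+O(\tau^3)$. In logarithmic coordinates, the Hessians of $u$ and $\rho$ are at most $|\Pi w|^2/u$ and $|w|^2$. Also $\chi''\le0$. So the second derivative $\Psi''(w)$ along this line satisfies
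$$\frac{\Psi''(w)}{s}\le\frac{|\Pi w|^2}{u}+\varepsilon|w|^2-\sum_j\nu_jw_j^2\le\frac{|\Pi w|^2}{u}+2\varepsilon|w|^2-\sum_jb_jw_j^2.\tag{2}$$

Let $S'$ consist of the vectors of $S$ orthogonal to $N\cap\nu^\perp$. Then $\dim S'\ge\iota-r+1$. For $v\in S'$, put
$$e:=\frac{v\cdot\nu}{|\nu|^2}\,\nu,\qquad w:=v-e.$$
Then $w\in N^\perp$ and $|w|\le|v|$. Since $v\cdot b=0$ and $|\nu|\ge\frac12$, we get $|e|\le2\varepsilon|v|/s$. In particular $v\mapsto w$ is injective. Since $\Pi v=0$, (1) gives
$$\frac{|\Pi w|^2}{u}\le\frac{4\varepsilon^2|v|^2}{s^2u}\le16\varepsilon^2|v|^2,\qquad \Big|\sum_jb_j(w_j^2-v_j^2)\Big|\le4\varepsilon|v|^2.$$
By (2) and $(*)$, $\Psi''(w)/s\le(16\varepsilon^2+6\varepsilon-\kappa)|v|^2$, which is negative for $v\ne0$. ∎

We will use two theorems of Łojasiewicz [Łoj64, Łoj65].

- A real analytic manifold can be triangulated compatibly with finitely many semi-analytic subsets. In particular, a closed analytic subset is a retract of an open neighborhood.
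- Near a compact set of zeros of a real analytic function $h$, we have $|\nabla h|\ge c_1|h|^\theta$ for some $c_1>0$ and $\theta\in(0,1)$.

**Proof of Theorem 1.** Let $0\le j\le\iota-r$ and let $g:\partial D^j\to Y$ be continuous. We must extend $g$ to a map $D^j\to Y$. For $j=0$, this asserts that $Y\ne\emptyset$.

First extend $g$ to $D^j\to\Lambda$ by convexity. Let $U$ be an open neighborhood of $Y$ in $\Lambda$ that retracts onto $Y$, with $U=\emptyset$ if $Y=\emptyset$. It suffices to move $g$ into $U$ while fixing its boundary values.

*Choosing the constants.* Take $\varepsilon$ from Lemma 1, and choose
$$M>2+\max_{g(D^j)}\big(2u+u^{1/2}+1+\varepsilon\rho\big).$$
The set $Q:=\{p\in\Lambda\mid\varepsilon\rho\le M\}$ is compact. Since $u^\gamma\le1+u$, we have $\Psi<M-2$ on $g(D^j)$ and $\Psi\ge M$ on $\partial Q$, whatever the value of $\gamma$.

From now on, gradients refer to the Euclidean metric on $\Lambda$. The gradient inequality for the analytic function $u^2$ gives $|\nabla u|\ge\frac{c_1}2u^{2\theta-1}$ at the points of $Q$ where $u$ is small and positive. Set $\gamma:=1-\theta$. Then
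$$\chi'(u)|\nabla u|\ge\tfrac{c_1\gamma}{2}\,u^{\theta-1},$$
which tends to infinity as $u\to0$. So there is a $\delta>0$ with $Q\cap\{u\le2\delta\}\subseteq U$ and
$$\chi'(u)|\nabla u|>\varepsilon|\nabla\rho|+1\qquad\text{on }Q\cap\{0<u\le2\delta\}.\tag{3}$$

*Perturbing the function.* Let $\widetilde\Psi=\Psi+\ell$, where $\ell$ is a small generic linear function with $|\nabla\ell|\le1$ and $|\ell|\le\frac12$ on $Q$. By (3),
$$\nabla\widetilde\Psi\cdot\nabla u>0\qquad\text{on }Q\cap\{0<u\le2\delta\}.\tag{4}$$
By Sard's Theorem, the critical points of $\widetilde\Psi$ in the compact set $Q\cap\{u\ge2\delta\}$ are non-degenerate, and hence finite in number. For small $\ell$ they lie near critical points of $\Psi$. By Lemma 1 and continuity of the Hessian, each has index at least $j+1$.

*Flowing.* Let $\omega\ge0$ be a smooth function that vanishes near $0$ and equals $1$ on $[\delta,\infty)$. The smooth vector field $-\omega(u)\nabla\widetilde\Psi$ vanishes near $Y$. A trajectory starting in $Q\cap\{\widetilde\Psi<M-1\}$ cannot reach $\partial Q$, so it exists for all positive time. By (4), once it enters $\{u<2\delta\}$ it stays there. If it never enters, it converges to one of the critical points. The starting points with this second behavior lie in finitely many immersed stable manifolds, each of codimension at least $j+1$.

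The compact set $g^{-1}(\{u\ge\delta\})$ lies in the interior of $D^j$. After a small perturbation supported near this set, $g$ is smooth on it and, by transversality, avoids the stable manifolds there. The rest of $D^j$ is still mapped into $\{u<2\delta\}$. So every point of $g(D^j)$ eventually flows into $\{u<2\delta\}$ and stays there. By compactness, all points have done so after some finite time. The resulting map has image in $U$ and the original boundary values. ∎

## 4. Traces and Random Supports: Proving Theorem 2

We will show that $H_\beta$ has small trace and large trace norm, compared with its Frobenius norm. This forces it to have many positive eigenvalues.

Write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the operator, Frobenius, and trace norms, and $\langle\cdot,\cdot\rangle$ for the trace inner product. Scaling $A$ does not change $\iota(A)$, so let $a_j=g_j/\sqrt n$ with $g_j$ standard normal. Put
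$$W_j:=a_ja_j^T-\tfrac1nI,\qquad Ty:=\sum_jy_jW_j\quad(y\in\mathbb R^m),\qquad\lambda:=\log(2m/n).$$
Then $H_\beta=T\beta$ for every dependence $\beta$.

We may assume $m\lambda\le cn^2$, since otherwise the theorem is vacuous. Treating $m\ge n^{3/2}$ and $m<n^{3/2}$ separately, we get $m\log n\le2cn^2$ for large $n$. Below, $K$ denotes an absolute constant that may change from line to line.

**Lemma 2.** *There is an absolute constant $K_1\ge1$ such that, if $c$ is small enough, the following holds with high probability. For every $y\in\mathbb R^m$ we can write $Ty=X'+X''$ with*
$$\|X'\|\le K_1\big(\|y\|_\infty+|y|/\sqrt n\big),\qquad\|X''\|_F\le|y|/4.$$

**Proof.** Fix an orthogonal projection $P$ of rank $l$, and let $\xi_j:=|Pg_j|-\sqrt l$. By concentration of the norm [Ver18, Thm. 3.1.1], $\mathbb E\,e^{2\alpha\xi_j^2}\le2$ for an absolute constant $\alpha>0$. Let $B:=\sqrt{\alpha^{-1}\log m}$. Put $\zeta_j:=\xi_j^2$ if $|\xi_j|>B$, and $\zeta_j:=0$ otherwise. Then $\mathbb E\,e^{\alpha\zeta_j}\le1+2/m$. By independence and Markov's inequality,
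$$\Pr\Big(\sum\zeta_j>x\Big)\le e^{2-\alpha x},\qquad\Pr\big(|\xi|^2>x\big)\le2^me^{-2\alpha x}.$$

A volume estimate for $n\times l$ isometries shows that the rank $l$ projections have a $\frac18$-net, in operator norm, of size at most $33^{ln}$. So with high probability, for all $l$ and all $P$ in these nets,
$$\sum\zeta_j\le Kln,\qquad|\xi|^2\le K(m+ln).$$
Now $n\langle W_j,P\rangle=\xi_j^2+2\sqrt l\,\xi_j$, whose absolute value is at most $\zeta_j+(B+2\sqrt l)|\xi_j|$. Hence, for all $y$,
$$|\langle Ty,P\rangle|\le\Phi_l:=Kl\|y\|_\infty+\frac Kn(B+\sqrt l)\sqrt{m+ln}\,|y|.$$

Let $\tau_l$ be the sum of the $l$ largest singular values of $Ty$. Then $\tau_l=\langle Ty,P_+\rangle-\langle Ty,P_-\rangle$ for two projections of rank at most $l$. Replacing either projection by a nearby net point changes its term by at most $\tau_l/4$, because the difference has rank at most $2l$ and norm at most $\frac18$. Since $\Phi_l$ increases with $l$, we get $\tau_l\le2\Phi_l+\tau_l/2$. So the $l$-th singular value is at most
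$$\frac{4\Phi_l}{l}\le K_1\Big(\|y\|_\infty+\frac{|y|}{\sqrt n}\Big)+e_l|y|,\qquad e_l:=K\Big(\frac{B\sqrt m}{nl}+\frac{\sqrt m}{n\sqrt l}+\frac B{\sqrt{nl}}\Big).$$
Finally,
$$\sum_{l\le n}e_l^2\le K\Big(\frac{m\log n}{n^2}+\frac{\log^2n}{n}\Big)\le\frac1{16}$$
for small $c$ and large $n$. We obtain $X'$ by truncating the eigenvalues of $Ty$ at $\pm K_1(\|y\|_\infty+|y|/\sqrt n)$. ∎

Set $K_2:=836K_1$ and $\eta:=1/(2K_2)$. Let $s:=\lfloor c_0n/\lambda\rfloor$, where $c_0$ is a small absolute constant, chosen so that $s\le n/16$.

**Lemma 3.** *If $c_0$ and then $c$ are small enough, the following hold with high probability.*

1. *$\max_j\big||a_j|^2-1\big|\le\eta$ and $\sum_j(|a_j|^2-1)^2\le3m/n$.*
2. *$|\sum y_ja_j|\le3\sqrt{m/n}\,|y|$ for all $y$.*
3. *The Gram matrix of any $s$ of the $a_j$ is within $\frac12$ of the identity in operator norm.*
4. *$\|T^*T-I\|\le\eta$.*

**Proof.** Assertion (1) follows from chi-square tail bounds and Chebyshev's inequality, the sum having mean $2m/n$. Assertion (2) is the usual bound on the norm of a Gaussian matrix [Ver18]. Assertion (3) is the restricted isometry property, which holds once $n\ge Ks\log(em/s)$ [BDDW08].

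For (4) we use the following case of the main estimate in [ALPT11, Sec. 3]. Let $Y_1,\dots,Y_m\in\mathbb R^N$ be independent, with $m\le N$ and $m\to\infty$. Suppose their marginals in unit directions have bounded subexponential norm, and that $\max_j\big||Y_j|^2/N-1\big|\to0$ in probability. Then with high probability their Gram matrix $G$ satisfies
$$\|G/N-I\|\le K\sqrt{m/N}\,\log(eN/m)+o(1).$$
Apply this to $Y_j=(g_jg_j^T-I)/\sqrt2$ in the space of symmetric matrices, so that $N=n(n+1)/2$. Each marginal is distributed as $\sum\mu_i(\gamma_i^2-1)/\sqrt2$, with $\sum\mu_i^2=1$ and the $\gamma_i$ independent standard normals. So it has bounded subexponential norm. The condition on $|Y_j|$ follows from $2|Y_j|^2=|g_j|^4-2|g_j|^2+n$. Since $T^*T=2G/n^2$, assertion (4) follows. ∎

**Proof of Theorem 2.** Assume the conclusions of Lemmas 2 and 3. Let $\beta\ne0$ be a dependence and put $H=T\beta$. Let $J$ index $s$ entries of $\beta$ of largest absolute value. Write $\beta=\beta'+\beta''$, with $\beta'$ supported on $J$ and $\beta''$ off $J$. Put
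$$h:=\|\beta'\|_1,\qquad t:=\sqrt s\,|\beta''|.$$
Note that $\|\beta''\|_\infty\le h/s$.

*The large entries.* Let $\sigma$ be supported on $J$, with entries $\pm1$ and $\sigma\cdot\beta'=h$. Put $X=T\sigma$. Lemma 3(3) gives $\|X\|\le\frac32+\frac sn\le2$. We have
$$\langle W_i,W_j\rangle=(a_i\cdot a_j)^2-\frac{|a_i|^2+|a_j|^2-1}{n}.$$
So, for $j\in J$, Lemma 3 gives
$$\sum_{i\in J\setminus\{j\}}|\langle W_i,W_j\rangle|\le\frac14+\frac{2s}{n}\le\frac38,\qquad\langle W_j,W_j\rangle\ge\frac78.$$
Hence $\langle T\beta',X\rangle\ge h/2$. Since $\beta''\cdot\sigma=0$, Lemma 3(4) gives $|\langle T\beta'',X\rangle|\le\eta t$. Therefore
$$h\le4\|H\|_*+2\eta t.\tag{5}$$

*The small entries.* Let $E=T\beta''$, so that $\|E\|_F\ge|\beta''|/2$. Pairing $E$ with its decomposition from Lemma 2 gives
$$\|E\|_F^2\le K_1\|E\|_*\frac{h+t}{s}+\frac12\|E\|_F^2.$$
Thus $t^2\le8K_1(h+t)\|E\|_*$. Also $\|E\|_*\le\|H\|_*+3h$, because $\|W_j\|_*\le3$. Whether or not $t\le h$, we conclude that
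$$t\le16K_1\big(\|H\|_*+3h\big).$$
Substituting (5) and using $96K_1\eta\le\frac12$, we get $t\le416K_1\|H\|_*$. Using (5) once more,
$$h+t\le K_2\|H\|_*.\tag{6}$$

*The trace.* For small $c$ we have $3m/(ns)\le\eta^2$. By Lemma 3(1) and (6),
$$|\operatorname{tr}H|=\Big|\sum_j\beta_j(|a_j|^2-1)\Big|\le\eta h+\sqrt{3m/n}\,|\beta''|\le\eta(h+t)\le\tfrac12\|H\|_*.$$
So the positive eigenvalues of $H$ sum to at least $\|H\|_*/4$. If there are $q$ of them, the Cauchy–Schwarz inequality gives
$$\frac{t}{4K_2}\le\sqrt q\,\|H\|_F\le2\sqrt q\,|\beta|.\tag{7}$$

*The linear relation.* Since $\sum\beta'_ja_j=-\sum\beta''_ja_j$, Lemma 3(2) and (3) give $|\beta'|^2\le18(m/n)|\beta''|^2$. Hence $t\ge\frac15\sqrt{sn/m}\,|\beta|$. By (7),
$$q\ge\frac{sn}{1600K_2^2\,m}\ge\frac{cn^2}{m\lambda}$$
for small $c$ and large $n$. ∎

## 5. Ellipsoids and the Maximum Principle: Proving Theorem 3

Throughout this section we write $f(z)=\sum c_je^{a_j\cdot z}$, where $z=\log x$. An invertible affine change of the exponents amounts to a linear change of $z$ and multiplication by a positive function.

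**Proof of parts (a) and (b).** We may assume that $|a_j|=1$ for all $j$. Then $\Delta f=f$.

The $j$-th term of $f$ dominates far out in the direction $a_j$. So there are open circular cones $V_j\ni a_j$, and a radius $r_0$, such that $f$ has the sign of $c_j$ on the connected set $E_j:=V_j\cap\{|z|>r_0\}$.

We claim that every component $\Omega$ of $\{f>0\}$ contains some $E_j$ with $c_j>0$. Suppose not. Then $\Omega$ is disjoint from all these sets, so $f=O(e^{(1-2\eta)|z|})$ on $\Omega$ for some $\eta\in(0,\frac12)$. The positive function
$$w(z):=\int_{S^{n-1}}e^{(1-\eta)\theta\cdot z}\,d\theta$$
grows faster than this bound, and satisfies $\Delta w=(1-\eta)^2w$. So $f/w$ attains a positive maximum $\mu$ at some point of $\Omega$. There $f-\mu w$ has a local maximum. But at that point
$$\Delta(f-\mu w)=\mu w\big(1-(1-\eta)^2\big)>0,$$
a contradiction.

Next suppose that $a_i$ and $a_j$ span an edge and that $c_i,c_j>0$. Take a vector $v$ whose inner product is maximized exactly on that edge. Along the broken line from $a_i$ to $v$ to $a_j$, only $a_i$ and $a_j$ can be maximizers. So $f$ is positive on every large dilate of this broken line, and $E_i$ and $E_j$ lie in the same component. This proves the bound $\sigma_+(f)$. The bound $\sigma_-(f)$ follows by symmetry.

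To attain $\sigma_+$, give all positive terms a coefficient $\varepsilon<1/(4m)$ and all negative terms the coefficient $-1$. Assign to $a_j$ the weight $e^{a_j\cdot z}/\sum_ie^{a_i\cdot z}$. Wherever $f>0$, the negative vertices have total weight less than $\varepsilon$.

Let $G$ be a component of the positive subgraph. Suppose that a path in $\{f>0\}$ joins $E_i$, with $a_i\in G$, to $E_j$, with $a_j\notin G$. After extending the path along the two rays, we find a point on it where $G$ has total weight $\frac12$. At that point, the vertices of weight at least $1/(4m)$ are all positive, and they include one in $G$ and one outside $G$. But the vertices of a polytope lying in a closed half-space induce a connected subgraph. This contradiction proves (a).

For (b), note that the mean of $e^{a_j\cdot z}$ over a ball is its value at the center times a factor independent of $j$. So $f$ has mean zero on every ball centered at one of its zeros. Being analytic and not identically zero, $f$ takes both signs on such a ball. Hence $X_\pm:=\{\pm f\ge0\}$ is the closure of $\{\pm f>0\}$, and has at most $\sigma_\pm(f)$ components.

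Triangulate $\mathbb R^n$ compatibly with $X_+$ and $X_-$. Since $H_1(\mathbb R^n)=0$, the Mayer–Vietoris sequence gives
$$b_0(X_+\cap X_-)=b_0(X_+)+b_0(X_-)-1.\qquad∎$$

**Proof of part (c).** Suppose first that no convex polynomial of degree $2$ vanishes on $A$. We claim that some $H_\beta$ is positive definite. Otherwise, by separation, a nonzero positive semidefinite matrix $S$ is orthogonal to every $H_\beta$. Then $(a_j^TSa_j)_j\in\mathcal D^\perp=L$. So $a^TSa$ agrees on $A$ with an affine function, contrary to our assumption.

For such a $\beta$, the function $f_0=\sum\beta_je^{a_j\cdot z}$ has a strict local minimum at the origin, with value $0$. A small perturbation with full support is negative at the origin and positive on a small sphere around it. Its zero set has a compact component.

Conversely, let $q$ be a convex polynomial of degree $2$ vanishing on $A$. Translating $A$, we may assume $q(0)=0$. The operator $q(\partial)$ annihilates $f$. Applied to any smooth function, it gives a non-negative value at each local minimum. Choose $v$ with $q(v)>0$. For $\delta>0$, the functions $\pm f-\delta e^{v\cdot z}$ then have no local minimum. Letting $\delta\to0$, we see that on a bounded domain $f$ attains its extrema on the boundary.

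Suppose that the zero set has a compact component. That component has a compact smooth neighborhood whose boundary contains no zero of $f$. By the Jordan–Brouwer theorem, some connected component of this boundary encloses a zero. But $f$ has a constant nonzero sign on that boundary component, a contradiction. ∎

**Proof of Corollary 2.** Scale the Gaussian points by $1/\sqrt n$ in case (1), and map the cube to $\{\pm1/\sqrt n\}^n$ in case (3). Standard tail bounds then give $|a_i\cdot a_j-\delta_{ij}|\le\frac1{10}$ for all $i,j$, with high probability.

For $i\neq j$, choose $v$ in the span of $a_i$ and $a_j$ with $v\cdot a_i=v\cdot a_j=1$. Then $v\cdot a_l\le\frac14$ for all other $l$. So every pair of points spans an edge, and $\sigma_\pm\le1$.

The support is inscribed in case (3). In case (1) it is inscribed with high probability, by the ellipsoid fitting theorem [BMMP23, HKPX23, TW23]: the constructions there give, for $m\le cn^2$, a positive definite $S$ with $a_j^TSa_j=1$ for all $j$. Both properties pass to subsets of $A$, so Theorem 3(b) gives (1) and (3).

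For (2), remove a vertex $a$ of the convex hull. Almost surely the remaining points lie on no quadric, so they support a function $f_0$ as in the proof of part (c). For small $\delta>0$, the function $f_0-\delta e^{a\cdot z}$ is negative at the origin and positive on a small sphere. It is negative again far out in a direction exposing $a$. So it has zeros on both sides of the sphere and none on it. ∎
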